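\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{Quasi-homomorphisms from rank 1 isometries\\ via a four-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\QH{\widetilde{QH}}

\begin{document}

\maketitle
\begin{abstract}
Bestvina and Fujiwara proved that a group has an infinite-dimensional
space of nontrivial quasi-homomorphisms if it is not virtually cyclic and
acts weakly properly discontinuously on a $CAT(0)$ space with a rank 1
element. We give a short proof from the definitions. The
quasi-homomorphisms count nested translates of a pair of sets satisfying
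Buneman's four-point inequality, and this inequality bounds their defect
by 9.
\end{abstract}
\tableofcontents

\section{Introduction}

The {\it defect} of a real function $\phi$ on a group $\Gamma$ is
$$\sup_{\alpha,\beta\in\Gamma}|\phi(\alpha\beta)-\phi(\alpha)-\phi(\beta)|,$$
and functions of finite defect are {\it quasi-homomorphisms}. We write
$\QH(\Gamma)$ for the space of quasi-homomorphisms modulo sums of
homomorphisms and bounded functions. It is the kernel of the comparison
map $H^2_b(\Gamma;\R)\to H^2(\Gamma;\R)$. Every quasi-homomorphism $\phi$
is at bounded distance from its {\it homogenization}
$\bar\phi(\gamma)=\lim_{k\to\infty}\phi(\gamma^k)/k$, and $\phi$
represents $0$ in $\QH(\Gamma)$ exactly when $\bar\phi$ is a homomorphism
\cite[Section 2.2]{scl}.

Brooks \cite{brooks} produced nontrivial quasi-homomorphisms on free groups
by counting subwords. His method was carried over to hyperbolic groups in
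\cite{ef}, and to weakly properly discontinuous (WPD) actions on hyperbolic
spaces in \cite{bf02}. Our subject is the $CAT(0)$ version, which is the
main theorem of \cite{bf}. The terms are defined in Sections \ref{s:rk1}
and \ref{s:wpd}.

\begin{main}[Bestvina--Fujiwara]
Suppose that a group $\Gamma$, not virtually cyclic, has an isometric WPD
action on a $CAT(0)$ space $X$ in which some element is rank 1. Then
$\dim\QH(\Gamma)=\infty$.
\end{main}

As in \cite{bf}, the space need be neither proper nor complete. Bestvina and
Fujiwara combine this theorem with rank rigidity and the Burger--Monod
vanishing theorem to characterize higher rank symmetric spaces. We give a
new proof of the Main Theorem, and leave that deduction as it is.

The original proof gives a discount to paths that run along translates of
a contracting segment. It shows that nearly cheapest paths stay close to
geodesics, and bounds the defect by cutting triangles into thick and thin
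parts. It then builds a Schottky group of rank 1 elements, and follows
\cite{bf02} to find infinitely many inequivalent ones. Later approaches
first change the space. One can construct an action on a quasi-tree
\cite{bbf} and count there \cite{bf02,bbfscl}. One can also find a virtually
free hyperbolically embedded subgroup \cite{sisto,dgo} and extend
quasi-homomorphisms from it by the theorem of Hull and Osin \cite{ho},
whose proof was recently simplified by Tao \cite{tao}.

The proof below needs no auxiliary space, no analysis of paths and no free
subgroup. It uses the rank 1 and WPD properties of a single element $g$,
and never has to establish them for another. Apart from homogenization,
the only fact quoted is that projection to a segment in a $CAT(0)$ space
is 1-Lipschitz.

The main observation is as follows. The points that project far to the left
and far to the right along the orbit of $g$ form two sets that satisfy a
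four-point inequality. We call such a pair a {\it wall}. Two walls cannot
cross, and for this reason counting nested translates of a wall gives a
quasi-homomorphism. We apply this to walls modelled on the words
$g^ntg^n$, for one suitable $t\in\Gamma$. The homogenizations tend to $0$
pointwise while their defects do not, and this is impossible if
$\QH(\Gamma)$ is finite-dimensional.

Several ingredients are borrowed. The four-point inequality, and the fact
that it prevents crossing, are due to Buneman \cite{buneman}, who used them
for partitions of finite metric spaces. Our nesting relation and chain
counts are those of Bowditch's annulus systems \cite{bowditch}; see also
\cite{sun}. Chains of half-spaces defined by projection to a geodesic
appear in the theory of curtains of Petyt, Spriano and Zalloum \cite{psz}.
The closest construction of quasi-homomorphisms that we know is that of
Fern\'os, Forester and Tao \cite{fft}. They count non-overlapping segments
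of half-spaces in $CAT(0)$ cube complexes, and obtain a universal bound on
the defect from medians. The estimates in Section \ref{s:rk1} are of a
standard kind, and Proposition \ref{E} and Lemma \ref{behrstock} are
versions of known facts; we prove all of them. What is new, as far as we
know, is Theorem \ref{qh} and the argument for infinite dimension built on
it.

Walls are defined in Section \ref{s:walls} and counted in Section
\ref{s:qh}. Section \ref{s:rk1} obtains walls from a rank 1 isometry. In
Section \ref{s:wpd} we use WPD to find the element $t$, and Section
\ref{s:dim} completes the proof.

\section{Walls}\label{s:walls}

In this section and the next, $X$ is any geodesic metric space. The distance
between $x$ and $y$ is written $|x-y|$.

\begin{definition}
A {\it wall} is an ordered pair $W=(W^-,W^+)$ of subsets of $X$, its
{\it sides}, such that
$$|x-x'|+|y-y'|<|x-y|+|x'-y'|\qquad
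\text{for all } x,x'\in W^-,\ y,y'\in W^+.$$
\end{definition}

The sides are disjoint, as one sees by taking all four points equal. They
need not cover $X$. Shrinking the sides of a wall, or applying an isometry,
gives another wall.

\begin{lemma}[No crossing]\label{cross}
If $V$ and $W$ are walls, then one of the four sets $V^\pm\cap W^\pm$ is
empty.
\end{lemma}

\begin{proof}
Suppose $x\in V^-\cap W^-$, $p\in V^-\cap W^+$, $z\in V^+\cap W^-$ and
$y\in V^+\cap W^+$. Then $V$ gives $|x-p|+|z-y|<|x-z|+|p-y|$, and $W$ gives
the opposite inequality.
\end{proof}

Write $V<W$ if $V^+\cup W^-=X$. This implies $V^-\subset W^-$ and
$V^+\supset W^+$. For $P,Q\subset X$, a {\it chain from $P$ to $Q$} of
length $k\ge0$ is a sequence of walls $W_1<\cdots<W_k$ with
$P\subset W_i^-$ and $Q\subset W_i^+$ for all $i$.

\section{Quasi-homomorphisms}\label{s:qh}

Let $\Gamma$ act on $X$ by isometries, and fix a point $x_0$ and a wall $W$.
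Let $c(P,Q)$ be the supremum of the lengths of chains from $P$ to $Q$ made
of $\Gamma$-translates of $W$. This function is $\Gamma$-invariant. In its
arguments we abbreviate $\{x\}$ to $x$ and $\{y,z\}$ to $yz$.

\begin{lemma}[Cutting and joining]\label{cut}
For all $x,y,z\in X$,
$$c(x,yz)+c(xz,y)-2\ \le\ c(x,y)\ \le\ c(x,yz)+c(xz,y)+1.$$
\end{lemma}

\begin{proof}
Let $W_1<\cdots<W_k$ be a chain from $x$ to $y$. The walls with
$z\in W_i^+$ form an initial segment $W_1,\dots,W_j$, which is a chain from
$x$ to $yz$. If $j+2\le i\le k$, then $z\notin W_{i-1}^+$ and so
$z\in W_i^-$. Thus $W_{j+2},\dots,W_k$ is a chain from $xz$ to $y$. This
proves the upper bound.

Now let $V_1<\cdots<V_k$ be a chain from $x$ to $yz$, and let
$W_1<\cdots<W_l$ be a chain from $xz$ to $y$. Each is a chain from $x$ to
$y$, so for the lower bound we may assume $k,l\ge2$. We have
$$x\in V_k^-\cap W_1^-,\qquad z\in V_k^+\cap W_1^-,\qquad
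y\in V_k^+\cap W_1^+,$$
so $V_k^-\cap W_1^+=\emptyset$ by Lemma \ref{cross}. A point outside
$V_{k-1}^+\cup W_2^-$ would lie in this intersection. Hence
$$V_1<\cdots<V_{k-1}<W_2<\cdots<W_l,$$
and this is a chain from $x$ to $y$ of length $k+l-2$.
\end{proof}

In particular,
\begin{equation}\label{sub}
c(x,y)\le c(x,z)+c(z,y)+1.
\end{equation}

\begin{thm}\label{qh}
Suppose there is $w>0$ with $|x-y|>w$ for all $x\in W^-$, $y\in W^+$. Then
$$\phi_W(\gamma)=c(x_0,\gamma x_0)-c(\gamma x_0,x_0)$$
is a quasi-homomorphism of defect at most $9$, and
$|\bar\phi_W(\gamma)|\le|x_0-\gamma x_0|/w$.
\end{thm}

\begin{proof}
If $|x-y|\le w$ then $c(x,y)=0$. In general, divide a geodesic from $x$ to
$y$ into $\lfloor|x-y|/w\rfloor+1$ equal pieces and apply \eqref{sub} to
get $c(x,y)\le|x-y|/w$. So $\phi_W$ is well defined, and
$|\phi_W(\gamma^k)|\le k|x_0-\gamma x_0|/w$ for $k>0$.

Given $x,y,z$, put
$$S=c(x,yz)+c(yz,x)+c(y,xz)+c(xz,y)+c(z,xy)+c(xy,z).$$
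By Lemma \ref{cut}, both of the sums
$$c(x,y)+c(y,z)+c(z,x)\qquad\text{and}\qquad c(y,x)+c(z,y)+c(x,z)$$
lie in $[S-6,S+3]$. For $(x,y,z)=(x_0,\alpha x_0,\alpha\beta x_0)$ their
difference is $\phi_W(\alpha)+\phi_W(\beta)-\phi_W(\alpha\beta)$.
\end{proof}

\section{Rank 1 isometries}\label{s:rk1}

For the rest of the paper $X$ is $CAT(0)$. The nearest point projection
$\pi$ to a geodesic segment is then well defined and 1-Lipschitz, whether
or not $X$ is complete \cite[Proposition II.2.4]{bh}. We use the
definitions of \cite{bf}.

\begin{definition}
A segment is {\it $B$-contracting} if $\pi$ maps each ball that misses the
segment to a set of diameter $<B$. An isometry $g$ is {\it rank 1} if there
are $x_0\in X$ and $B>0$ such that, with $x_n=g^nx_0$, we have
$|x_0-x_n|\to\infty$, and for each $n>0$ the segment $[x_0,x_n]$ is
$B$-contracting and within Hausdorff distance $B$ of $\{x_0,\dots,x_n\}$.
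\end{definition}

\begin{lemma}\label{contr}
Let $\pi$ be the projection to a $B$-contracting segment. If
$|\pi x-\pi y|>2B$, then
$$|x-y|\ge|x-\pi x|+|\pi x-\pi y|+|\pi y-y|-2B.$$
\end{lemma}

\begin{proof}
Balls about $x$ of radius less than $|x-\pi x|$ miss the segment. By
continuity, the closed ball of radius $|x-\pi x|$ about $x$ projects to
within $B$ of $\pi x$. The same holds for $y$, so the two closed balls are
disjoint. Thus $[x,y]$ leaves the first at a point $p$ and later enters the
second at a point $q$, and
$|p-q|\ge|\pi p-\pi q|\ge|\pi x-\pi y|-2B$.
\end{proof}

Fix a rank 1 isometry $g$, with $x_n$ and $B$ as in the definition. For
$i<k<j$ the point $x_k$ is within $B$ of $[x_i,x_j]$, so
\begin{equation}\label{straight}
|x_i-x_k|+|x_k-x_j|\le|x_i-x_j|+2B.
\end{equation}
The subadditive sequence $\ell_n=|x_0-x_n|$ therefore satisfies
$k(\ell_n-2B)\le\ell_{kn}\le k\ell_n$. So $\tau=\lim\ell_n/n$ satisfies
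$\ell_n-2B\le n\tau\le\ell_n$, and $\tau>0$ because $\ell_n\to\infty$.
Rescale the metric, and $B$ with it, so that $\tau=1$. Then
\begin{equation}\label{orbit}
|i-j|\le|x_i-x_j|\le|i-j|+2B\qquad(i,j\in\Z).
\end{equation}

For $x\in X$ let $r(x)=\min_{n\in\Z}|x-x_n|$, and let the {\it height}
$h(x)$ be the least $n$ that attains the minimum. Then
$$h(x_n)=n,\qquad h(gx)=h(x)+1,\qquad r(gx)=r(x).$$

\begin{prop}\label{height}
Fix an integer $C\ge14B$. For all $x,y\in X$,
\begin{enumerate}[(i)]
\item $|h(x)-h(y)|\le|x-y|+C$;
\item $|x-y|\le r(x)+|h(x)-h(y)|+r(y)+C$;
\item $|x-y|\ge r(x)+|h(x)-h(y)|+r(y)-C$, provided $|h(x)-h(y)|\ge C$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) follows from \eqref{orbit} and the triangle inequality. For the
others, take $n>|h(x)|,|h(y)|$ and let $\pi$ be the projection to
$[x_{-n},x_n]$. As $\pi x$ is within $B$ of the orbit,
$|x-\pi x|\ge r(x)-B$. Choose $p\in[x_{-n},x_n]$ within $B$ of $x_{h(x)}$.
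Then
$$|x-p|\le r(x)+B\le|x-\pi x|+2B,$$
so Lemma \ref{contr}, applied to $x$ and $p$, gives $|\pi x-p|\le4B$. Hence
$|\pi x-x_{h(x)}|\le5B$. The same estimates hold for $y$, and by
\eqref{orbit}
$$|\pi x-\pi y|\ge|h(x)-h(y)|-10B.$$
Now (i) holds because $\pi$ is 1-Lipschitz, and (iii) follows from Lemma
\ref{contr}.
\end{proof}

\begin{cor}\label{wall}
If $j-i\ge3C$, then $(\{h\le i\},\{h\ge j\})$ is a wall.
\end{cor}

\begin{proof}
Let $h(x),h(x')\le i$ and $h(y),h(y')\ge j$. Then
$$|h(x)-h(x')|+|h(y)-h(y')|\le|h(x)-h(y)|+|h(x')-h(y')|-2(j-i).$$
Add $r(x)+r(x')+r(y)+r(y')$ to both sides, and use (ii) on the left and
(iii) on the right. This gives
$|x-x'|+|y-y'|\le|x-y|+|x'-y'|+4C-6C$.
\end{proof}

\section{Weak Proper Discontinuity}\label{s:wpd}

\begin{definition}
Let $\Gamma$ act on $X$ by isometries. A rank 1 element $g\in\Gamma$ is
{\it WPD} if for each $\epsilon>0$ there is $M>0$ such that only finitely
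many elements of $\Gamma$ move both $x_0$ and $x_M=g^Mx_0$ by at most
$\epsilon$.
\end{definition}

By the triangle inequality, the choice of $x_0$ does not matter here. In a
WPD action every rank 1 element is required to be WPD. From now on we
assume only that $\Gamma$ is not virtually cyclic and contains one rank 1
WPD element $g$. We keep the notation of Section \ref{s:rk1}, and write
$h(\gamma)$ for $h(\gamma x_0)$. By Proposition \ref{height}(i),
\begin{equation}\label{lip}
|h(\gamma s)-h(\gamma)|\le|x_0-sx_0|+C\qquad(\gamma,s\in\Gamma).
\end{equation}

Let $E$ be the commensurator of $\langle g\rangle$, that is, the subgroup
of all $\gamma$ with $\gamma g^m\gamma^{-1}=g^n$ for some $m,n\ne0$. The
following is well known; compare \cite[Proposition 6]{bf02} and
\cite[Section 6]{dgo}.

\begin{prop}\label{E}
The group $E$ is virtually cyclic, so $E\neq\Gamma$. There is $D>0$ such
that
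$$|h(\gamma e)-h(\gamma)|\le D\qquad
\text{for all }\gamma\notin E,\ e\in E.$$
\end{prop}

\begin{proof}
Take $M$ from the WPD condition for $\epsilon=4C$, and set
$$F=\{s\in\Gamma:\ |x_0-sx_0|\le2C,\ r(sx_M)\le2C\}.$$
By Proposition \ref{height}(i), $h(sx_M)$ takes finitely many values for
$s\in F$. If $s,s'\in F$ give the same value, then $s^{-1}s'$ moves $x_0$
and $x_M$ by at most $4C$. So $F$ is finite.

Fix $\gamma\in\Gamma$, and put $h_k=h(\gamma x_k)$ and $r_k=r(\gamma x_k)$.
Call $k\in\Z$ {\it interior} if there are $i<k<j$ with $|h_i-h_k|\ge C$ and
$|h_j-h_k|\ge C$. In that case translate \eqref{straight} by $\gamma$, and
apply Proposition \ref{height}(iii) on the left and (ii) on the right:
$$r_i+2r_k+r_j+|h_i-h_j|-2C\le r_i+r_j+|h_i-h_j|+C+2B.$$
So $r_k\le2C$. It follows that
$$s_k:=g^{-h_k}\gamma g^k\in F\qquad
\text{whenever $k$ and $k+M$ are interior.}$$

Suppose $\gamma\in E$, say $\gamma g^m=g^n\gamma$ with $m,n\neq0$. Then
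$h_{km}=h_0+kn$ for all $k\in\Z$, so every integer is interior and
$s_0\in F$. Thus $E\subset\langle g\rangle F$, which proves the first
statement.

Suppose $\gamma\notin E$. Then the $s_k$ are distinct, so there is no run
of $N=M+|F|+1$ consecutive interior integers. We claim that
$|h_i-h_j|<7CN$ for all $i<j$. If this fails for some $i<j$, let $k>i$ be
least with $|h_k-h_i|\ge3CN$. Consecutive terms of the sequence $(h_l)$
differ by at most $1+2B+C\le3C$, so
$$3C\le|h_l-h_i|\le6CN\qquad\text{for }k\le l<k+N.$$
These $N$ indices therefore precede $j$ and are interior, a contradiction.
Finally, each $e\in E$ has the form $g^ks$ with $s\in F$. So the claim and
\eqref{lip} prove the second statement with $D=7CN+3C$.
\end{proof}

The next lemma takes the place of the sequence of elements, inequivalent to
each other and to their inverses, that is used in \cite{bf02,bf}.

\begin{lemma}\label{t}
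There is $t\in\Gamma$ with $tEt\cap E=\emptyset$.
\end{lemma}

\begin{proof}
Fix $a\notin E$. Call $S\subset\Gamma$ {\it low} if $h(S)$ is bounded. For
a low set $S$:
\begin{enumerate}[(a)]
\item $Ss$ is low for each $s\in\Gamma$, by \eqref{lip};
\item $SE$ is low if $S$ misses $E$, by Proposition \ref{E};
\item $ag^nS$ misses $E$ for large $n$, because $h(g^nS)=n+h(S)$ and
$a^{-1}E$ is low by (b).
\end{enumerate}
The set $\{a\}\cup aEa$ is low by (b) and (a). By (c) there is $b=ag^ma$
such that $\{b\}\cup bEa$ misses $E$. Using (b) and (a) alternately, we see
that $bE$, $bEa$, $bEaE$ and $bEaEb$ are low. By (c) there is $n$ such that
$ag^nbEaEb$ misses $E$. This set contains $tEt$ for $t=ag^nb$.
\end{proof}

\section{Infinite Dimension of $\QH(\Gamma)$}\label{s:dim}

Fix $t$ as in Lemma \ref{t}, and note that $t\notin E$. Choose an integer
$R\ge|x_0-tx_0|+C+D$ and put $K=R+3C$. By \eqref{lip} and Proposition
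\ref{E},
\begin{equation}\label{step}
|h(\gamma s)-h(\gamma)|\le R\qquad
\text{if } s\in tE\cup t^{-1}E\text{ and }\gamma s\notin E.
\end{equation}
In particular $|h|\le R$ on $tE\cup t^{-1}E$. We need one case of
Behrstock's inequality \cite{behrstock}, which here follows from the fact
that walls do not cross.

\begin{lemma}\label{behrstock}
No point $x$ satisfies both $h(x)\le-K$ and $h(t^{-1}x)\ge K$.
\end{lemma}

\begin{proof}
By Corollary \ref{wall}, $U=(\{h\le-K\},\{h\ge-R\})$ and
$V=(t\{h\le R\},t\{h\ge K\})$ are walls. Since $|h|\le R$ on $t^{\pm1}E$,
$$x_{-K}\in U^-\cap V^-,\qquad x_0\in U^+\cap V^-,\qquad
tx_K\in U^+\cap V^+.$$
So $U^-\cap V^+=\emptyset$ by Lemma \ref{cross}.
\end{proof}

For each integer $n>3K$ define
$$W_n=\bigl(\{h\le-n\},\ t\{h\ge n\}\bigr).$$
Lemma \ref{behrstock} gives $W_n^+\subset\{h>-K\}$ and
$W_n^-\subset t\{h<K\}$. The first inclusion and Corollary \ref{wall} show
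that $W_n$ is a wall. The two together show that for $x\in W_n^-$ and
$y\in W_n^+$,
\begin{equation}\label{gap}
h(y)-h(x)>n-K\qquad\text{and}\qquad h(t^{-1}y)-h(t^{-1}x)>n-K.
\end{equation}
Here $n-K>2R$. Also $|x-y|>n-K-C>n/3$, so Theorem \ref{qh} gives a
quasi-homomorphism $\phi_n=\phi_{W_n}$ with
\begin{equation}\label{small}
|\bar\phi_n(\gamma)|\le\frac3n|x_0-\gamma x_0|\qquad(\gamma\in\Gamma).
\end{equation}

\begin{prop}\label{values}
We have $\bar\phi_n(g)=0$ and $\bar\phi_n(tg^{2n})\ge\frac12$.
\end{prop}

\begin{proof}
Write $W=W_n$, and let $c$ be its counting function. Suppose that
$\gamma x_i\in W^-$ and $\gamma x_j\in W^+$ for some $\gamma,i,j$. By
\eqref{gap}, $h$ varies by more than $2D$ on each of $\gamma E$ and
$t^{-1}\gamma E$. Proposition \ref{E} then puts both $\gamma$ and
$t^{-1}\gamma$ in $E$, although $t\notin E$. So $c(x_i,x_j)=0$ for all
$i,j$, and $\bar\phi_n(g)=0$.

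Let $f=tg^{2n}$. Then $f(X\setminus W^-)=t\{h>n\}\subset W^+$, which says
that $W<fW$. The point $x_0$ lies in neither side of $W$, so $x_0\in fW^-$
and $fx_0\in W^+$. Hence $fW<f^2W<\cdots<f^{2k-1}W$ is a chain from $x_0$
to $f^{2k}x_0$, and
$$c(x_0,f^{2k}x_0)\ge2k-1.$$

In the other direction we claim that $c(f^2x_0,x_0)=0$. If not, there is
$\gamma$ with $\gamma f^2x_0\in W^-$ and $\gamma x_0\in W^+$. Let $\alpha$
be $\gamma$ or $t^{-1}\gamma$. By \eqref{gap} we have
$h(\alpha)-h(\alpha f^2)>2R$, so \eqref{step} with $s=f$ shows that
$\alpha f$ or $\alpha f^2$ lies in $E$. Thus the pair
$\{\gamma f,\gamma f^2\}$ meets both of the disjoint cosets $E$ and $tE$.
Since $h(\gamma f^2)\le-n<-R$, we have $\gamma f^2\notin tE$. So
$\gamma f\in tE$ and $\gamma f^2\in E$. But then
$$\gamma ft=\gamma f^2g^{-2n}\in tEt\cap E,$$
contrary to the choice of $t$.

The claim and \eqref{sub} give $c(f^{2k}x_0,x_0)\le k-1$. Therefore
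$\phi_n(f^{2k})\ge k$ for all $k\ge1$, and $\bar\phi_n(f)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Sending $\phi$ to the function
$(\alpha,\beta)\mapsto\bar\phi(\alpha\beta)-\bar\phi(\alpha)-\bar\phi(\beta)$
defines a linear map $\QH(\Gamma)\to\ell^\infty(\Gamma\times\Gamma)$. Let
$\omega_n$ be the image of $\phi_n$. By \eqref{small}, $\omega_n\to0$
pointwise. The convergence is not uniform, because Proposition \ref{values}
gives
$$\omega_n(t,g^{2n})\ge\tfrac12-\bar\phi_n(t)\longrightarrow\tfrac12.$$
In a finite-dimensional space of bounded functions, pointwise convergence
implies uniform convergence: restriction to some finite set is injective,
and all norms are equivalent. So the $\omega_n$ span an
infinite-dimensional space, and $\dim\QH(\Gamma)=\infty$.
\end{proof}

\end{document}
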